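\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\topm}{\leq_{\mathrm{top}}}
\newcommand{\topeq}{\equiv_{\mathrm{top}}}

\title{A short proof of the cardinal trichotomy for topological twins of countable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two trees are topological twins if each is a topological minor of the other. Wu and Lu proved that a countable tree in which no ray contains infinitely many vertices of degree at least $3$ has $1$, $\aleph_0$, or $2^{\aleph_0}$ topological twins up to isomorphism, and that this number obeys a recursion on Schmidt rank. We give a short proof, which also yields a closed formula: the number depends only on the sizes of the components left by deleting a single vertex. The formula is proved without transfinite induction, kernels, or Nash-Williams's theorem on infinite trees. It rests on K\H{o}nig's lemma, Higman's lemma, and Kruskal's theorem on finite trees. The recursion is a direct consequence.
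\end{abstract}

\section{Introduction}

All graphs in this paper are simple, and finite sets count as countable. Paths are finite; their one-way and two-way infinite analogues are rays and double rays. A vertex is a \emph{leaf} if its degree is $1$ and is \emph{branching} if its degree is at least $3$. A tree is \emph{small} if each of its rays contains only finitely many branching vertices. Otherwise it is \emph{large}.

A tree $T$ is a \emph{topological minor} of a tree $S$, written $T\topm S$, if $S$ contains a copy of a subdivision of $T$. If also $S\topm T$, we write $T\topeq S$ and call the two trees \emph{topological twins}, or simply \emph{twins}. The set of isomorphism types of twins of $T$, including the type of $T$, is denoted by $[T]$.

The counting of mutually embeddable trees goes back to Bonato and Tardif \cite{BT06}, who showed for the subgraph relation that the count is $1$ or infinite when the tree is rayless. For topological minors, Bruno and Szeptycki obtained $|[T]|\in\{1,2^{\aleph_0}\}$ for locally finite $T$ \cite{BS22}. They then showed that $|[T]|$ is always $1$ or infinite, and is at least $2^{\aleph_0}$ when $T$ is large \cite[Theorems~1 and~3.1]{BS23}.

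Wu and Lu \cite[Theorem~1.1]{WL26} settled the case of countable small trees. They extract a canonical finite subtree using the kernel theory of rayless graphs \cite{BBDS11}, count equivalent multisets over an arbitrary well-quasi-order, apply this count through Nash-Williams's theorem on infinite trees \cite{NW65}, and conclude by transfinite induction on Schmidt rank \cite{Schmidt83}. We prove their theorem directly, in an explicit form.

For a vertex $v$ of infinite degree in a tree $T$, let $s_T(v)$ be the supremum of the integers $k$ such that infinitely many components of $T-v$ have at least $k$ vertices. For a vertex of finite degree, let $s_T(v)=0$. Put
\[
 \mu_T(v)=
 \begin{cases}
 1,&s_T(v)\leq1,\\
 \aleph_0,&2\leq s_T(v)<\infty,\\
 2^{\aleph_0},&s_T(v)=\infty.
 \end{cases}
\]

\begin{theorem}\label{thm:main}
If $T$ is a countable small tree, then
\[
 |[T]|=\max_{v\in V(T)}\mu_T(v)\in\{1,\aleph_0,2^{\aleph_0}\}.
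\]
This value is also determined by a well-founded recursion on Schmidt rank.
\end{theorem}

The recursion is stated in Theorem~\ref{thm:recursion}, and Remark~\ref{rem:comparison} shows that it agrees with that of Wu and Lu. As in \cite{WL26}, the bound for large trees extends the trichotomy to all countable trees.

\begin{corollary}\label{cor:countable}
If $T$ is a countable tree, then $|[T]|$ is $1$, $\aleph_0$, or $2^{\aleph_0}$. The last value is taken whenever $T$ is large.
\end{corollary}

For example, glue $\aleph_0$ copies of an edge, of a path with two edges, or of a ray at one end. The resulting trees have $1$, $\aleph_0$, and $2^{\aleph_0}$ twins, respectively.

The proof turns on one distinction. Call a countable small tree $T$ \emph{tame} if $s_T(v)<\infty$ for every vertex $v$. By K\H{o}nig's lemma, a tame tree is described by a finite labelled tree. Hence there are only countably many tame trees, and Kruskal's theorem shows that they are well-quasi-ordered. Twins of tame trees are tame, so a tame tree has at most $\aleph_0$ twins. In any other countable small tree, we produce $2^{\aleph_0}$ twins by changing finite branches at a single vertex. Thus we never have to describe all the twins of a tree, except in the case where there is only one.

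Several ideas are borrowed. The parameter $s_T$ extends the arm-length parameter used by Wu and Lu at rank $0$ \cite[Corollary~5.2]{WL26}, and we adopt their pieces and branch hulls. The shape of the answer resembles the division into finitely partitioned, cellular, and non-cellular structures in the work of Braunfeld and Laskowski on siblings \cite{BL}. Ross \cite{Ross89} and Pott \cite{Pott} earlier derived results on infinite trees from Kruskal's finite theorem. Other sources are named where they are used. What is new here is the formula at all ranks, and the observation that tameness can replace the canonical decomposition, the multiset count, and the induction.

Section~2 describes tame trees. Section~3 counts twins and proves the formula. Section~4 derives the recursion and completes the proofs of the two results above.

\section{Branches and tame trees}

\begin{definition}\label{def:model}
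A \emph{model} of a tree $T$ in a tree $S$ is an injection $\phi:V(T)\to V(S)$ that extends to an isomorphism from a subdivision of $T$ onto a subtree of $S$. Models and isomorphisms between rooted trees must send root to root, and $\topm$, $\topeq$, and $[T]$ are understood accordingly. A rooted tree is \emph{planted} if its root is a leaf. Its \emph{size} is its number of edges, a positive integer or $\infty$.
\end{definition}

From now on, a tree may be rooted or unrooted unless we specify which.

\begin{definition}\label{def:branch}
A \emph{branch} of $T$ at $v$ is the subtree induced by $v$ and one component of $T-v$, regarded as a planted tree with root $v$. If $C$ is a subtree of $T$, a \emph{piece over $C$} is a branch at some $v\in V(C)$ that meets $C$ only in $v$. To \emph{attach} a planted tree at $v$ is to add a new copy of it as a branch at $v$.
\end{definition}

The size of a branch is the number of vertices of the corresponding component. A model $\phi$ of $T$ in $S$ sends distinct branches at $v$ into distinct branches at $\phi(v)$. Consequently,
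\begin{equation}\label{eq:monotone}
 \deg_T(v)\leq\deg_S(\phi(v))\qquad\text{and}\qquad s_T(v)\leq s_S(\phi(v)).
\end{equation}
A model is also injective and sends each ray into a ray. Hence every topological minor of a tame tree is tame.

\begin{lemma}\label{lem:structure}
A tame tree $T$ has a finite subtree $C$, containing the root if there is one, such that every piece over $C$ is finite or a ray, and the pieces have only finitely many isomorphism types. In particular, $T$ has only finitely many vertices of infinite degree.
\end{lemma}

\begin{proof}
Let $r$ be the root, chosen arbitrarily if $T$ has none. For $x\neq r$, let $B_x$ be the branch at the parent of $x$ that contains $x$. Let $C$ be induced by $r$ and all $x$ for which $B_x$ is neither finite nor a ray. If $y\neq r$ is the parent of $x$, then $B_x\subseteq B_y$. Thus $C$ is closed under taking parents, so it is a subtree. Every piece over $C$ is some $B_x$ with $x\notin V(C)$, and is therefore finite or a ray.

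Since $s_T$ is finite everywhere, there are only finitely many infinite branches at each vertex. Hence $C$ is locally finite. If $rx_1x_2\ldots$ is a ray of $T$, then all but finitely many $x_i$ have degree $2$, so for large $n$ the branch $B_{x_n}$ is a ray and $x_n\notin V(C)$. By K\H{o}nig's lemma, $C$ is finite. At each $v\in V(C)$, all but finitely many pieces have size at most $s_T(v)$, so only finitely many types occur.
\end{proof}

A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence in it has an infinite nondecreasing subsequence. Finite products and finite unions of wqos are wqos. We use two classical results, valid for every wqo $Q$.
\begin{itemize}
\item \emph{Higman's lemma} \cite{Higman52}. The finite subsets of $Q$ form a wqo, where $A\leq A'$ if some injection $f:A\to A'$ satisfies $a\leq f(a)$ for all $a\in A$.
\item \emph{Kruskal's theorem} \cite{Kruskal60}. The finite rooted trees $C$ with labellings $\ell:V(C)\to Q$ form a wqo, where $(C,\ell)\leq(C',\ell')$ if some model $\phi$ of $C$ in $C'$ satisfies $\ell(v)\leq\ell'(\phi(v))$ for all $v$.
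\end{itemize}
Kruskal's theorem is often stated without the requirement that root go to root. To obtain the form above, take the labels of the roots from a second copy of $Q$, incomparable with the first.

\begin{lemma}\label{lem:wqo}
There are only countably many isomorphism types of tame trees, and the rooted tame trees are well-quasi-ordered by $\topm$.
\end{lemma}

\begin{proof}
Let $Q$ be the countable set of pairs $(P,m)$, where $P$ is the type of a finite planted tree or of the planted ray, and $m\in\{1,2,\ldots,\aleph_0\}$. Order $Q$ coordinatewise. The finite planted trees form a wqo by Kruskal's theorem, so $Q$ is a wqo. By Higman's lemma, so is the set of its finite subsets.

Given a tame tree $T$, take $C$ from Lemma~\ref{lem:structure}. Label $v\in V(C)$ with the finite set $\ell(v)$ of all $(P,m)\in Q$ such that exactly $m$ pieces at $v$ have type $P$. The code $(C,\ell)$ determines $T$ up to isomorphism, and there are only countably many codes.

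By Kruskal's theorem, the codes of rooted tame trees form a wqo. Suppose that $\phi$ witnesses $(C,\ell)\leq(C',\ell')$ for the codes of $T$ and $T'$. For each $v\in V(C)$, the pieces at $v$ then have models in distinct pieces at $\phi(v)$. These models extend $\phi$ to a model of $T$ in $T'$.
\end{proof}

\section{Counting twins}

In a rooted tree, call a branch at $v$ \emph{outer} if it does not contain the parent of $v$. At most one branch at $v$ is not outer.

Both lower bounds come from shifting branches along an increasing chain. This is a standard device; see \cite[Section~4.1]{BS23}, \cite{HPW}, and \cite[Section~3]{WL26}.

\begin{lemma}\label{lem:absorb}
Let $B_1\topm B_2\topm\cdots$ be distinct outer branches at a vertex $v$ of a rooted tree $T$. Form $T'$ by attaching at $v$ countably many planted trees, each a topological minor of some $B_i$. Then $T'\topeq T$.
\end{lemma}

\begin{proof}
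Clearly $T\topm T'$. List the $B_i$ and the new branches in one sequence $D_1,D_2,\ldots$. Each $D_j$ is a topological minor of all but finitely many $B_i$, so there are $i_1<i_2<\cdots$ with $D_j\topm B_{i_j}$. These models, together with the identity on the rest of the tree, give $T'\topm T$.
\end{proof}

In the next proof, isomorphisms need not respect the vertex at which we work, because that vertex has only countably many possible images. The same counting step is used in \cite[Section~3]{BL}.

\begin{lemma}\label{lem:continuum}
If a countable small tree $T$ is not tame, then $|[T]|=2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Every twin of $T$ is countable, so $|[T]|\leq2^{\aleph_0}$. Let $r$ be the root, chosen arbitrarily if $T$ has none. It suffices to find rooted twins whose underlying unrooted trees have $2^{\aleph_0}$ isomorphism types.

Choose $v$ with $s_T(v)=\infty$ such that $s_T$ is finite at every proper descendant of $v$. This is possible, since otherwise some ray would contain infinitely many vertices of infinite degree. Every outer branch at $v$ is then tame. Choose distinct outer branches $B_1,B_2,\ldots$ at $v$ such that $B_i$ has size at least $2i$. This bound persists in subsequences, so by Lemma~\ref{lem:wqo} we may assume that $B_1\topm B_2\topm\cdots$.

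Let $N$ be the set of positive integers that are not the size of any $B_i$. For every $m$, it contains at least $m$ of the integers $1,\ldots,2m$, so it is infinite. For $n\in N$, let $F_n$ be a planted subtree of $B_n$ with root $v$ and size $n$. Form $T_\varnothing$ from $T$ by removing every outer branch at $v$ that is isomorphic to some $F_n$, keeping $v$ itself. No $B_i$ is removed. For $X\subseteq N$, form $T_X$ from $T_\varnothing$ by attaching $F_n$ at $v$ for each $n\in X$. Lemma~\ref{lem:absorb} gives
\[
 T\topeq T_\varnothing\topeq T_X.
\]

An integer $n\in N$ belongs to $X$ exactly when $T_X$ has an outer branch at $v$ isomorphic to $F_n$. Hence, given an isomorphism from the underlying tree of $T_X$ to a fixed tree $S$, we can recover $X$ from the images of $r$ and $v$. Since $S$ is countable, its type arises from only countably many $X$. The $2^{\aleph_0}$ sets $X$ therefore give $2^{\aleph_0}$ types.
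\end{proof}

\begin{lemma}\label{lem:countable}
If $T$ is tame and $s_T(v)\geq2$ for some vertex $v$, then $|[T]|=\aleph_0$.
\end{lemma}

\begin{proof}
Every twin of $T$ is tame, so $|[T]|\leq\aleph_0$ by Lemma~\ref{lem:wqo}. For the lower bound, again choose a root if there is none. Infinitely many outer branches at $v$ have size exactly $s_T(v)$, and infinitely many of these are isomorphic to one another. For $k\geq0$, form $T_k$ by replacing the outer branches of size $1$ at $v$ with exactly $k$ such branches. Lemma~\ref{lem:absorb} gives $T\topeq T_0\topeq T_k$.

In $T_k$, the vertex $v$ has infinite degree and is adjacent to $k$ or $k+1$ leaves. A tame tree has only finitely many vertices of infinite degree, so it is isomorphic to only finitely many $T_k$, even when roots are ignored. Thus $[T]$ is infinite.
\end{proof}

\begin{definition}\label{def:hull}
The \emph{branch hull} $H(T)$ is the smallest subtree of $T$ that contains all branching vertices and the root, if there is one. It is empty if $T$ has neither.
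\end{definition}

The remaining case uses the finite-orbit argument of \cite[Corollary~2.14 and Theorem~4.4]{WL26}, which we need only for a finite hull.

\begin{lemma}\label{lem:one}
If $T$ is tame and $s_T(v)\leq1$ for every vertex $v$, then $|[T]|=1$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:structure}, all but finitely many pieces are now single edges. Hence $T$ has finitely many branching vertices, and $H(T)$ is finite. Let $S$ be a twin of $T$, with models $\phi$ of $T$ in $S$ and $\psi$ of $S$ in $T$. By \eqref{eq:monotone}, each model sends branching vertices to branching vertices, and so maps one hull into the other. Both are therefore bijections between the vertex sets of the hulls.

If the hulls are empty, then each of $T$ and $S$ is a path, a ray, or a double ray. These types form a strictly increasing chain under $\topm$, so $S\cong T$.

Suppose that the hulls are nonempty. The model $\phi$ subdivides no edge of $H(T)$, because every vertex of $H(S)$ is already an image. Thus $\phi$ restricts to an isomorphism of the hulls, and it sends distinct pieces over $H(T)$ at $v$ into distinct pieces over $H(S)$ at $\phi(v)$. The same holds for $\psi$. All these pieces are paths or rays, so each is determined by its size.

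For $1\leq k\leq\infty$ and a vertex $v$ of either hull, let $m_k(v)$ be the number of pieces at $v$ of size at least $k$. For $v\in V(H(T))$, we have
\[
 m_k(v)\leq m_k(\phi(v))\leq m_k(\psi\phi(v))\leq m_k(\phi\psi\phi(v))\leq\cdots.
\]
Since $\psi\phi$ permutes the finite set $V(H(T))$, this sequence returns to $m_k(v)$. Hence $m_k(v)=m_k(\phi(v))$. Moreover, $m_2(v)$ is finite because $s_T(v)\leq1$. At both $v$ and $\phi(v)$, there are thus exactly $m_k(v)-m_{k+1}(v)$ pieces of each finite size $k$, and exactly $m_\infty(v)$ rays. The isomorphism of the hulls therefore extends to an isomorphism from $T$ to $S$.
\end{proof}

\begin{theorem}\label{thm:formula}
If $T$ is a countable small tree, rooted or not, then $|[T]|=\max_{v\in V(T)}\mu_T(v)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:continuum}, \ref{lem:countable}, or~\ref{lem:one}, according as the maximum is $2^{\aleph_0}$, $\aleph_0$, or $1$.
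\end{proof}

\section{The recursion on Schmidt rank}

Rank played no part in the count. We introduce it now, following the setup of \cite{WL26}, in order to write the formula as a recursion.

Finite graphs have \emph{Schmidt rank} $0$. A graph has rank $\alpha>0$ if it has no smaller rank and the deletion of some finite vertex set leaves only components of rank below $\alpha$. Every rayless graph has a rank \cite{Schmidt83}; see also \cite[Section~2]{BBDS11}. Passing to a subgraph does not increase the rank, by induction. Neither does adding one vertex, since that vertex can be put into the deleted set.

If $T$ is small, then $H(T)$ is rayless. Indeed, every ray of $T$ has a tail consisting of non-root vertices of degree $2$, and deleting this tail leaves a subtree that contains $H(T)$.

\begin{definition}\label{def:core}
Let $T$ be a small tree with nonempty branch hull, and let $\rho(T)$ be the Schmidt rank of $H(T)$. If $\rho(T)=0$, the \emph{core} of $T$ is $H(T)$. If $\rho(T)>0$, a \emph{core} is any finite subtree $C$ of $H(T)$, containing the root if there is one, such that all components of $H(T)-C$ have rank below $\rho(T)$.
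\end{definition}

Cores exist, since the finite set in the definition of rank can be enlarged to such a subtree.

\begin{theorem}\label{thm:recursion}
Let $T$ be a countable small tree. For every finite nonempty subtree $C$ of $T$,
\begin{equation}\label{eq:recursion}
 |[T]|=\max\bigl(\{\mu_T(v):v\in V(C)\}\cup\{|[P]|:P\text{ is a piece over }C\}\bigr).
\end{equation}
Suppose that $C$ is a core. If $\rho(T)=0$, then $|[P]|=1$ for every piece $P$. If $\rho(T)>0$, then $\rho(P)<\rho(T)$ for every piece $P$.
\end{theorem}

\begin{proof}
Let $P$ be a piece with root $v$. It is countable and small, and $\mu_P(v)=1$. At any other vertex $x$ of $P$, the trees $P$ and $T$ have the same branches, apart from the one containing $v$. Hence $\mu_P(x)=\mu_T(x)$. Every vertex outside $C$ lies in a piece, so \eqref{eq:recursion} follows from Theorem~\ref{thm:formula}, applied to $T$ and to the pieces.

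Now let $C$ be a core. If $\rho(T)=0$, then $P$ is a path or a ray, and $|[P]|=1$. Suppose that $\rho(T)>0$. We have $H(P)\subseteq H(T)$, and $v$ is a leaf of $P$. Thus $H(P)-v$ is empty or lies in one component of $H(T)-C$, so its rank is below $\rho(T)$. Restoring $v$ does not increase the rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The formula is Theorem~\ref{thm:formula}. In particular, $|[T]|=1$ if $H(T)$ is empty. Otherwise, apply \eqref{eq:recursion} with $C$ a core. At rank $0$, this gives $|[T]|$ outright. At positive rank, it expresses $|[T]|$ through the finitely many terms $\mu_T(v)$ and the twin numbers of planted trees of smaller rank. This is a well-founded recursion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:countable}]
By Theorem~\ref{thm:main}, we may assume that $T$ is large. Then $|[T]|\geq2^{\aleph_0}$ by \cite[Theorem~3.1]{BS23}. Equality holds because all twins of $T$ are countable.
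\end{proof}

\begin{remark}\label{rem:comparison}
The recursion in \cite[Theorem~5.3]{WL26} uses one particular core $C$ and is phrased differently. For $v\in V(C)$, let $I_v$ be the set of planted types that are topological minors of infinitely many pieces at $v$. Let $g_v=2^{\aleph_0}$ if $I_v$ meets infinitely many $\topeq$-classes or contains a type with more than one twin. Otherwise, let $g_v$ be $1$ if $I_v$ is an antichain and $\aleph_0$ if it is not. Wu and Lu take the maximum of the $g_v$ and of the values $|[P]|$ for the pieces $P$ at $v$ whose type is not in $I_v$.

This agrees with \eqref{eq:recursion}. If $s_T(v)=\infty$, then for each $n$ infinitely many pieces at $v$ contain a planted subtree with root $v$ and size $n$. By the pigeonhole principle, $I_v$ contains trees of every finite size, so $g_v=2^{\aleph_0}$. If $s_T(v)<\infty$, then $I_v$ consists of finitely many finite trees, each with one twin. It contains at most the single edge when $s_T(v)\leq1$, and it contains the paths of sizes $1$ and $2$ otherwise. Thus $g_v=\mu_T(v)$ in every case. Finally, the pieces with type in $I_v$ do not affect the maximum, since they are finite unless $\mu_T(v)=2^{\aleph_0}$.
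\end{remark}

\begin{remark}
If $T$ is tame and $C$ is as in Lemma~\ref{lem:structure}, then $H(T)$ lies in the union of $C$ and the finite pieces, so its rank is at most $1$. Hence every countable small tree with $\rho(T)\geq2$ has $2^{\aleph_0}$ twins. This explains why no induction on rank is needed.
\end{remark}

\end{document}
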